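\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\OPT}{\textup{\textsc{Opt}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal Sublinear Algorithms for the Geometric Median\\ and All Power Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A power mean of a point set in $\R^d$ minimizes the sum of the $z$-th powers of the distances to the points. The case $z=1$ is the geometric median and the case $z=2$ is the mean. For every fixed $z\ge1$ we determine, up to constant factors, the time and the number of samples needed to find a $(1+\eps)$-approximate power mean of a large point set with probability $1-\delta$.
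\begin{enumerate}
\item The geometric median can be approximated in time $O((d\eps^{-3/2}+\eps^{-2})\log\delta^{-1})$. The best previous bound was $O(d\eps^{-2})$ for constant $\delta$ (Cohen et al., STOC 2016), which is the time it takes to read the $\Omega(\eps^{-2})$ points that every algorithm must sample. Our algorithm reads a single coordinate of almost all the points it samples.
\item For every $z>1$, a sample of size $O(\eps^{-\max(1,z-1)}\log\delta^{-1})$ suffices, and it can be processed in linear time. Bounds that are tight up to constants were known only for $z=2$.
\end{enumerate}
We prove matching lower bounds on the number of points sampled and on the number of coordinates read. In particular, the geometric median is the only power mean whose optimal running time is not the dimension times its sample complexity.
\end{abstract}

\section{Introduction}

A sublinear algorithm has to produce its answer after seeing a small part of the input. Finding the center of a point set is one of the few tasks for which such an algorithm can give a multiplicative guarantee on every input. Given $n$ points $A\subset\R^d$ and a power $z\ge1$, the task is to minimize
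\[
f(c)=\frac1n\sum_{p\in A}\|p-c\|^z
\]
over $c\in\R^d$, where $\|\cdot\|$ is the Euclidean norm. We write $\OPT$ for the minimum and call $c$ a $(1+\eps)$-approximation if $f(c)\le(1+\eps)\OPT$. There are two resources to minimize: the number of points sampled and the running time.

Both are understood for the mean. Inaba, Katoh and Imai \cite{IKI} showed that $O(\eps^{-1})$ samples suffice in expectation. Bertolotti, Russo, Schwiegelshohn and Shyam \cite{BRSS} proved that success probability $1-\delta$ costs $\Theta(\eps^{-1}\log\delta^{-1})$ samples, and gave algorithms that process these samples in linear time.

For general powers, Cohen-Addad, Saulpic and Schwiegelshohn \cite{CSS} gave an algorithm with $\tilde O(\eps^{-z-3}\log^2\delta^{-1})$ samples. Woodruff and Yasuda \cite{WY} found the right exponents: $\eps^{-2}$ for $z=1$, $\eps^{-1}$ for $1<z\le2$, and $\eps^{1-z}$ for $z\ge2$. Their upper bounds carry a further factor of $(\log\eps^{-1}+\log\delta^{-1})\log\delta^{-1}$.

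For the geometric median, Cohen, Lee, Miller, Pachocki and Sidford \cite{CLMPS} gave an algorithm with running time $O(d\eps^{-2})$. Since $\Omega(\eps^{-2})$ samples are necessary \cite{CD,PPP} and a sample has $d$ coordinates, this bound looks optimal. To our knowledge it has remained the best running time that is independent of $n$.

\subsection{Our Contributions}

We settle both questions for every power. The input is an $n\times d$ array with random access to its entries, and constants may depend on $z$. Table~\ref{tab} collects the upper bounds of Theorems~\ref{thm:median} and~\ref{thm:power} and the lower bounds of Theorem~\ref{thm:lower}. The upper bounds hold for all $n$. The lower bounds hold in the sublinear regime, where $n$ exceeds a constant multiple of the sample complexity.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Power & Points sampled & Running time\\
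\hline
$z=1$ & $\Theta(\eps^{-2}\log\delta^{-1})$ & $\Theta((d\eps^{-3/2}+\eps^{-2})\log\delta^{-1})$\\
$1<z\le2$ & $\Theta(\eps^{-1}\log\delta^{-1})$ & $\Theta(d\eps^{-1}\log\delta^{-1})$\\
$z\ge2$ & $\Theta(\eps^{1-z}\log\delta^{-1})$ & $\Theta(d\eps^{1-z}\log\delta^{-1})$\\
\hline
\end{tabular}
\caption{The complexity of finding a $(1+\eps)$-approximation with probability $1-\delta$.}
\label{tab}
\end{table}

\paragraph{Geometric Median.}
Our main result improves the running time of \cite{CLMPS} by a factor of $\min(d,\eps^{-1/2})$, and shows that no further improvement is possible. The algorithm reads $O(\eps^{-3/2}\log\delta^{-1})$ points in full and one coordinate of each of the other samples. Access to single entries is essential: if every sample is charged $d$, the sample lower bound rules out any gain.

Informally, the reason for the gain is as follows. Many samples are needed only when the objective is almost flat in some direction. Flatness forces most points to lie close to a line, and the contribution of such a point to the gradient is essentially one bit, namely on which side of the current estimate it lies. One well-chosen coordinate predicts this bit. The prediction fails for points far from the line, but these are rare. Indeed, with $\OPT=1$, a fraction $\beta$ of the points at distance $M\ge1$ from the line costs $\beta M\le1$ and creates curvature of about $\beta/M\ge\beta^2$. Curvature $\eps$ thus allows only $\beta\approx\sqrt\eps$. The prediction error then has variance about $\sqrt\eps$, and $\sqrt\eps/\eps^2=\eps^{-3/2}$ full samples suffice to correct it. The algorithm itself never looks for a line or tests for flatness. It is a stochastic gradient method, and one inequality (Lemma~\ref{lem:drift}) covers flat and curved instances alike.

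\paragraph{Power Means.}
For $z>1$ we use dual averaging with the $z$-th power of the norm as the regularizer. This regularizer scales like the objective, so the step sizes do not depend on $\OPT$, which a sublinear algorithm cannot estimate. The excess cost of a center is, up to constants, a function of its distance to the optimum. The coordinate-wise median therefore boosts the success probability at the optimal price.

\paragraph{Lower Bounds.}
As the case $z=1$ shows, a lower bound on samples does not extend to a lower bound on time that is $d$ times larger. We bound the number of entries read directly, using instances in which the relevant information about a point sits in one unknown coordinate.

\subsection{Related Work}

For very small $\eps$ it is faster to read the whole input, and \cite{CLMPS} gives a running time of $O(nd\log^3\eps^{-1})$ for the geometric median. That algorithm exploits the fact that the objective has at most one badly conditioned direction. Our variance bound rests on the same geometry. Stochastic gradient methods for the geometric median were studied earlier in statistics \cite{CCZ}, and the term $d\eps^{-2}$ also appears in recent private algorithms \cite{KLTY}. Uniform samples of size $\tilde O(\eps^{-2})$ are weak coresets \cite{WY} and even stable coresets \cite{CKP} for the geometric median. For the use of medians in estimating the mean of a distribution, see \cite{Minsker,LM}.

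We use several known tools. Sampling a coordinate with probability proportional to its squared entry in a reference vector is the $\ell_2$-sampling used by Clarkson, Hazan and Woodruff \cite{CHW}, who work in the same access model. We keep only the sign of their estimate and use it as a control variate. Adding a growing sequence of quadratic terms to the objective follows Allen-Zhu \cite{AZ}, and Davis et al.\ \cite{DDXZ} combine proximal subproblems with robust aggregation to obtain high confidence. Dual averaging is due to Nesterov \cite{Nesterov}. Powers of a norm have been used as regularizers under heavy-tailed noise in \cite{NY,VYBVE}, and restarts for uniformly convex objectives appear in \cite{JN}. The dimension-free analysis of the coordinate-wise median is from \cite{BRSS}.

\section{Preliminaries}\label{sec:prelim}

The input $A$ is a multiset, $\mu$ is a minimizer of $f$, and $\E_p$ denotes the average over $p\in A$. All samples are uniform and independent. We assume $\delta\le1/10$, and logarithms are natural unless a base is given. Reading an entry, an arithmetic operation on reals (including taking a power), and drawing a uniform random index or real number each take unit time. We have made no attempt to optimize constants.

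The first lemma is the argument in the proof of \cite[Theorem 3.1]{BRSS}. The aggregation needs no knowledge of $x$ or $r$.

\begin{lemma}[\cite{BRSS}]\label{lem:cwm}
Let $Y$ be a random point with $\Prob[\|Y-x\|\le r]\ge4/5$. The coordinate-wise median $\nu$ of $m\ge50\log\delta^{-1}$ independent copies of $Y$ satisfies $\|\nu-x\|\le3r$ with probability at least $1-\delta$. It can be computed in time $O(md)$.
\end{lemma}
\begin{proof}
Call a copy good if it is within distance $r$ of $x$. By Hoeffding's inequality, at least $7m/10$ copies are good with probability at least $1-e^{-m/50}$. In each coordinate $j$, at least $m/2$ copies satisfy $|Y_j-x_j|\ge|\nu_j-x_j|$, and at least $m/5$ of these are good. Summing over the coordinates gives $\frac m5\|\nu-x\|^2\le\sum_{Y\text{ good}}\|Y-x\|^2\le mr^2$. The running time follows from linear-time selection.
\end{proof}

For $s>1$ let $\psi_s(v)=\|v\|^{s-2}v$, with $\psi_s(0)=0$. This is the gradient of $\|v\|^s/s$. Define
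\[
B_s(v,h)=\|v+h\|^s-\|v\|^s-s\ip{\psi_s(v)}{h}.
\]
The following standard estimate takes the place of the mean-variance decomposition.

\begin{lemma}\label{lem:bregman}
For $s>1$ and $h\ne0$ we have $B_s(v,h)=\Theta\big(\|h\|^2(\|v\|+\|h\|)^{s-2}\big)$, with constants depending only on $s$.
\end{lemma}
\begin{proof}
We may assume $v,h\in\R^2$. The Hessian of $\|\cdot\|^s$ at $w\neq0$ has eigenvalues $s\|w\|^{s-2}$ and $s(s-1)\|w\|^{s-2}$, so Taylor's formula gives the claim when $\|h\|\le\|v\|/2$. Otherwise, by homogeneity, we may assume $\|h\|=1$ and $\|v\|\le2$. On this compact set both sides are continuous and positive, the left side by strict convexity.
\end{proof}

\section{Geometric Median via Coordinate Sampling}\label{sec:median}

In this section $z=1$. We prove the following theorem.

\begin{theorem}\label{thm:median}
For $\eps\le1/40$, Algorithm~\ref{alg:median} outputs a $(1+O(\eps))$-approximate geometric median with probability at least $1-\delta$. It samples $O(\eps^{-2}\log\delta^{-1})$ points and runs in time
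\[
O\big((d\eps^{-3/2}+\eps^{-2})\log\delta^{-1}\big).
\]
\end{theorem}

Dividing $\eps$ by a constant gives a $(1+\eps)$-approximation. Let $u_p(y)=(y-p)/\|y-p\|$, with $u_p(p)=0$, so that $\E_pu_p(y)$ is a subgradient of $f$ at $y$. Algorithm~\ref{alg:grad} estimates this subgradient from two full points and $k$ further entries. We set $\sign(0)=0$.

\begin{algorithm}[ht]
\caption{\textsc{SignGradient}$(y,k)$}\label{alg:grad}
\begin{algorithmic}
\State Sample a point $p'$, read it in full, and let $v=u_{p'}(y)$; if this is $0$, let $v=e_1$
\For{$l=0,\dots,k$}
\State Sample a point $p_l$, and independently a coordinate $j$ with probability $v_j^2$
\State Read the $j$-th coordinate of $p_l$ and let $s_l=\sign\big(v_j\cdot(y-p_l)_j\big)$
\EndFor
\State Read $p_0$ in full and output $g=u_{p_0}(y)-s_0v+\big(\frac1k\sum_{l=1}^ks_l\big)v$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:median} runs projected stochastic gradient descent on a sequence of regularized objectives $f+Q_j$. We write $\Pi$ for the projection onto the ball $\cB$, and use the parameters
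\[
k=\lceil\eps^{-1/2}\rceil,\qquad J=\lceil\log_{16}\eps^{-1}\rceil,\qquad
\lambda_j=64^j\eps,\qquad \eta_j=32^{-j}\sqrt\eps,\qquad N_j=\Big\lceil\frac{20}{\eta_j\lambda_j}\Big\rceil
\]
for $0\le j\le J$, together with $\lambda_{-1}=0$ and $Q_{-1}=0$.

\begin{algorithm}[ht]
\caption{\textsc{SublinearMedian}$(\eps,\delta)$}\label{alg:median}
\begin{algorithmic}
\State Compute the ball $\cB$ with center $c_0$ and radius $R$ from Lemma~\ref{lem:ball}; if $R=0$, output $c_0$ and stop
\State From now on measure lengths in units of $R$
\For{$j=0,\dots,J$}
\State Let $Q_j(y)=Q_{j-1}(y)+\frac{\lambda_j-\lambda_{j-1}}2\|y-c_j\|^2$
\For{each of $\lceil50\log(2^{j+2}/\delta)\rceil$ independent runs}
\State Start at $y=c_j$ and repeat $N_j$ times: $y\gets\Pi\big(y-\eta_j(\textsc{SignGradient}(y,k)+\nabla Q_j(y))\big)$
\EndFor
\State Let $c_{j+1}=\Pi(\nu)$, where $\nu$ is the coordinate-wise median of the final points of the runs
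\EndFor
\State Output $c_{J+1}$
\end{algorithmic}
\end{algorithm}

The proof has four steps. We first find the starting ball. We then bound the variance of the gradient estimate by how far the vectors $u_p(y)$ are from being parallel. Next we bound this quantity by the drift of the gradient step towards the optimum. Finally, we show that the drift absorbs the variance if progress is measured by the fourth power of the distance.

\paragraph{Step 1: A starting ball.}
As in \cite{CLMPS}, a quantile of the distances supplies the scale.

\begin{lemma}\label{lem:ball}
With $O(\log\delta^{-1})$ samples and in time $O(d\log\delta^{-1})$, one can compute a closed ball $\cB$ with center $c_0$ and radius $R$ such that, with probability at least $1-\delta/2$:
\begin{enumerate}
\item[(a)] $R\le160\,\OPT$;
\item[(b)] for all $b_i\in\cB$ and $\kappa_i\ge0$, every minimizer of $f(y)+\sum_i\kappa_i\|y-b_i\|^2$ lies in $\cB$. In particular $\mu\in\cB$.
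\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ be a large constant multiple of $\log\delta^{-1}$, and let $c_0$ be the coordinate-wise median of $m$ samples. By Markov's inequality and Lemma~\ref{lem:cwm}, with probability at least $1-\delta/4$ we have $\|c_0-\mu\|\le15\,\OPT$, and hence $f(c_0)\le16\,\OPT$.

Draw $m$ new samples, let $r$ be the $\lceil3m/4\rceil$-th smallest of their distances to $c_0$, and let $R=2r$. Let $r^*$ be the least radius such that at least $7/10$ of $A$ is within distance $r^*$ of $c_0$. A sample has distance less than $r^*$ with probability at most $7/10$, and distance at most $5f(c_0)$ with probability at least $4/5$. By Hoeffding's inequality, $r^*\le r\le5f(c_0)$ with probability at least $1-\delta/4$. This gives (a).

For (b), take $y\notin\cB$ and move it towards $c_0$ at unit speed. Seen from $y$, every point within distance $R/2$ of $c_0$ is at an angle of at most $\pi/6$ from $c_0$. Hence $f$ decreases at rate at least $\frac7{10}\cdot\frac{\sqrt3}2-\frac3{10}>0$. The distance to each $b_i$ also decreases, since $\ip{y-b_i}{y-c_0}>0$. So $y$ is not a minimizer.
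\end{proof}

\paragraph{Step 2: One coordinate predicts the gradient.}

\begin{lemma}\label{lem:variance}
Algorithm~\ref{alg:grad} runs in time $O(d+k)$. Its output satisfies $\|g\|\le3$ and $\E g=\E_pu_p(y)$. For every unit vector $w$,
\[
\E\|g-\E g\|^2\le45\,\E_p\alpha_p^2+\frac1k,\qquad\text{where }\ \alpha_p=\min_{\sigma=\pm1}\|u_p(y)-\sigma w\|.
\]
\end{lemma}
\begin{proof}
With the alias method \cite{Vose}, coordinates can be sampled in constant time after $O(d)$ preprocessing. The norm bound is the triangle inequality. Conditioned on $v$, the signs $s_0,\dots,s_k$ have the same distribution, so the conditional mean of $g$ is $\E_pu_p(y)$ for every $v$. The variance of $g$ is therefore its expected conditional variance. By conditional independence, this is at most $\E\|u_{p_0}(y)-s_0v\|^2+1/k$.

Fix $v$ and $u=u_{p_0}(y)$. Let $\sigma\in\{\pm1\}$ minimize $\phi=\|u-\sigma v\|$. If the sampled coordinate is $j$, then $s_0=\sign(v_ju_j)$. Thus $s_0\ne\sigma$ implies $\sigma v_ju_j\le0$, and then $v_j^2\le(u_j-\sigma v_j)^2$. Summing over these coordinates gives
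\[
\Prob[s_0\ne\sigma]\le\sum_j(u_j-\sigma v_j)^2=\phi^2.
\]
Since $\|u-s_0v\|\le2$ always, the expectation of $\|u-s_0v\|^2$ over $j$ is at most $5\phi^2$.

The distance from $v$ to $\{w,-w\}$ is at most $2\alpha_{p'}$. Indeed, it equals $\alpha_{p'}$ unless $p'=y$, in which case $\alpha_{p'}=1$. Hence $\phi\le\alpha_{p_0}+2\alpha_{p'}$, and $\E\phi^2\le9\,\E_p\alpha_p^2$.
\end{proof}

\paragraph{Step 3: Large variance implies large drift.}
The algorithm does not depend on $w$, so we may take $w$ to be the direction to the unknown optimum.

\begin{lemma}\label{lem:drift}
Let $x,y\in\R^d$ and $D=\|y-x\|$. For $p\in A$, let $h_p$ satisfy $\|h_p\|\le1$ and $x-p=\|x-p\|h_p$. Let $\xi=g-\E_ph_p$, where $g$ is the output of Algorithm~\ref{alg:grad} at $y$, and let $\Gamma=\ip{\E\xi}{y-x}$. Then $0\le\Gamma\le2D$ and
\[
D^2\,\E\|\xi\|^2\le2D\Gamma+128\,D\sqrt{f(x)\,\Gamma}+\frac{D^2}k.
\]
\end{lemma}
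\begin{proof}
Assume $D>0$, as otherwise there is nothing to prove. Write $u_p=u_p(y)$, $r_p=\|x-p\|$ and $r_p'=\|y-p\|$. Then $\Gamma=\E_p\Gamma_p$, where $\Gamma_p=\ip{u_p-h_p}{y-x}\le2D$. Using $y-x=r_p'u_p-r_ph_p$, together with $r_p'\|u_p\|^2=r_p'$ and $r_p\|h_p\|^2=r_p$, we get
\begin{equation}\label{eq:gamma}
\Gamma_p=(r_p+r_p')\big(1-\ip{u_p}{h_p}\big)\ge\frac{r_p+r_p'}2\,\|u_p-h_p\|^2.
\end{equation}
In particular $\Gamma\ge0$. Since $r_p+r_p'\ge D$, we also get $\|\E\xi\|^2\le\E_p\|u_p-h_p\|^2\le2\Gamma/D$.

To bound the variance, apply Lemma~\ref{lem:variance} with $w=(y-x)/D$. We have
\[
Dw=(r_p'-r_p)u_p+r_p(u_p-h_p),
\]
so the distance from $w$ to the span of $u_p$ is at most $r_p\|u_p-h_p\|/D$. The number $\alpha_p$ is at most $\sqrt2$ times this distance. For a unit vector $u_p$ this is the inequality $2(1-|\cos t|)\le2\sin^2t$, and for $u_p=0$ both $\alpha_p$ and the distance equal $1$. With \eqref{eq:gamma},
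\[
D^2\alpha_p^2\le2r_p^2\|u_p-h_p\|^2\le4r_p\Gamma_p.
\]
Now $\alpha_p\le\sqrt2$ and $\E_pr_p=f(x)$, so the Cauchy--Schwarz inequality gives
\[
\E_p\alpha_p^2\le\sqrt2\,\E_p\alpha_p\le\frac{2\sqrt2}D\,\E_p\sqrt{r_p\Gamma_p}\le\frac{2\sqrt2}D\sqrt{f(x)\,\Gamma}.
\]
The claim follows from $\E\|\xi\|^2=\|\E\xi\|^2+\E\|g-\E g\|^2$ and $90\sqrt2<128$.
\end{proof}

\paragraph{Step 4: The fourth moment contracts.}
From now on we condition on the event of Lemma~\ref{lem:ball}. If $R=0$, then $c_0=\mu$. Otherwise we normalize $R=1$ and put $\Lambda=\OPT+2$. Since $f$ is $1$-Lipschitz and $\mu\in\cB$, we have $f\le\Lambda$ on $\cB$. Part (a) of the lemma gives $2\le\Lambda\le321\,\OPT$. The number $\Lambda$ appears only in the analysis.

The usual analysis of a stochastic gradient step of size $\eta$ has a noise term of order $\eta^2$. In the next lemma the noise term has order $\eta^3$, and this is where the running time is gained.

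\begin{lemma}\label{lem:step}
Let $Q$ be a quadratic function with Hessian $\lambda I$, and suppose that the minimizer $x$ of $f+Q$ lies in $\cB$. Let $0<\eta\le1$, $\eta\lambda\le1/20$ and $k^2\lambda\ge1$. For $y\in\cB$, let $y'=\Pi(y-\eta(g+\nabla Q(y)))$, where $g$ is the output of Algorithm~\ref{alg:grad} at $y$. Then
\[
\E\|y'-x\|^4\le(1-\eta\lambda)\|y-x\|^4+2^{20}\Lambda\eta^3.
\]
\end{lemma}
\begin{proof}
By optimality of $x$, there are vectors $h_p$ as in Lemma~\ref{lem:drift} with $\E_ph_p=-\nabla Q(x)$. We use the notation of that lemma and put $e=y-x$. The step direction is $H=g+\nabla Q(y)=\xi+\lambda e$, and $\E\ip He=\Gamma+\lambda D^2$. The projection does not increase the distance to $x$, so
\begin{align*}
\|y'-x\|^4&\le\big(D^2-2\eta\ip He+\eta^2\|H\|^2\big)^2\\
&\le D^4-4\eta D^2\ip He+10\eta^2D^2\|H\|^2+2\eta^4\|H\|^4.
\end{align*}
We have $\|H\|^2\le2\|\xi\|^2+2\lambda^2D^2$. Since $\|\xi\|\le4$, we also have $\|H\|^4\le2^{11}+8\lambda^4D^4$. Moreover $20(\eta\lambda)^2+16(\eta\lambda)^4\le2\eta\lambda$. Taking expectations,
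\begin{equation}\label{eq:fourth}
\E\|y'-x\|^4\le(1-2\eta\lambda)D^4-4\eta D^2\Gamma+20\eta^2D^2\,\E\|\xi\|^2+2^{12}\eta^4.
\end{equation}
As $\Gamma\le2D\le4\le2\Lambda$, we have $2\Gamma\le3\sqrt{\Lambda\Gamma}$. Lemma~\ref{lem:drift} and the inequality $2ab\le a^2+b^2$ now give
\begin{align*}
20\eta^2D^2\,\E\|\xi\|^2&\le2620\,\eta^2D\sqrt{\Lambda\Gamma}+\frac{20\eta^2D^2}k\\
&\le\big(4\eta D^2\Gamma+655^2\Lambda\eta^3\big)+\Big(\eta\lambda D^4+\frac{100\eta^3}{k^2\lambda}\Big).
\end{align*}
Substituting this in \eqref{eq:fourth} cancels the terms with $\Gamma$, and $655^2+100+2^{12}<2^{20}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Let $F_j=f+Q_j$ and let $x_j$ be its minimizer, with $x_{-1}=\mu$. All centers $c_j$ lie in $\cB$, so all $x_j$ lie in $\cB$ by Lemma~\ref{lem:ball}(b). For $0\le j\le J$ we have
\[
\eta_j\lambda_j=2^j\eps^{3/2}\le2\eps^{5/4}\le1/20\qquad\text{and}\qquad k^2\lambda_j\ge1,
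\]
so Lemma~\ref{lem:step} applies in every round. Put $K=32\Lambda^{1/4}$ and $\rho_j=16^{-j}K$. The parameters are chosen so that
\begin{equation}\label{eq:params}
2^{20}\Lambda\,\eta_j^2/\lambda_j=\rho_j^4\qquad\text{and}\qquad\lambda_j\rho_j^2=4^{-j}K^2\eps.
\end{equation}
We claim that, with probability at least $1-\delta/2$,
\begin{equation}\label{eq:invariant}
\|c_j-x_{j-1}\|\le96\rho_j\qquad\text{for all }0\le j\le J+1.
\end{equation}
For $j=0$ this holds because $\|c_0-\mu\|\le1$. Condition on the rounds before round $j$, which fixes $x_j$, and suppose that the bound holds for $j$. Adding the inequalities $F_j(x_j)\le F_j(x_{j-1})$ and $F_{j-1}(x_{j-1})\le F_{j-1}(x_j)$ gives $\|c_j-x_j\|\le\|c_j-x_{j-1}\|\le96\rho_j$. We iterate Lemma~\ref{lem:step} and use \eqref{eq:params}. The final point $y$ of a run satisfies
\[
\E\|y-x_j\|^4\le e^{-20}(96\rho_j)^4+\rho_j^4\le2\rho_j^4.
\]
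By Markov's inequality, $\|y-x_j\|\le2\rho_j$ with probability at least $7/8$. By Lemma~\ref{lem:cwm}, with probability at least $1-2^{-j-2}\delta$ we have $\|c_{j+1}-x_j\|\le6\rho_j=96\rho_{j+1}$. A union bound over the rounds proves the claim.

Assume \eqref{eq:invariant}. Then
\[
F_j(x_j)\le F_j(x_{j-1})\le F_{j-1}(x_{j-1})+\tfrac12\lambda_j(96\rho_j)^2.
\]
Summing over $j$ with \eqref{eq:params} gives $f(x_J)\le F_J(x_J)\le\OPT+O(K^2\eps)$. Also $f(c_{J+1})\le f(x_J)+6\rho_J\le f(x_J)+6K\eps$. Since $K\le K^2=O(\Lambda)=O(\OPT)$, the output is a $(1+O(\eps))$-approximation.

The total number of gradient steps is
\[
\sum_{j=0}^JO\big((j+\log\delta^{-1})\,2^{-j}\eps^{-3/2}\big)=O(\eps^{-3/2}\log\delta^{-1}).
\]
We have $\nabla Q_j(y)=\lambda_jy-\sum_{i\le j}(\lambda_i-\lambda_{i-1})c_i$, and the sum is updated once per round. Each step therefore takes time $O(d+k)$ and samples $k+2$ points. The remaining work is of lower order.
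\end{proof}

\section{Power Means via Dual Averaging}\label{sec:power}

In this section $z>1$ is fixed, $q=z/(z-1)$ is the conjugate exponent, and $\gamma\in(0,1)$ is a sufficiently small constant depending on $z$. The letter $C$ denotes constants that depend on $z$ but not on $\gamma$, and may change from line to line.

\begin{algorithm}[ht]
\caption{\textsc{PowerMean}$(\eps,\delta)$}\label{alg:power}
\begin{algorithmic}
\For{each of $\lceil50\log\delta^{-1}\rceil$ independent runs}
\State Sample a point $c$
\For{$j=1,\dots,\lceil\log_2\eps^{-1}\rceil$}
\State $c\gets\textsc{Refine}(c,2^{-j})$
\EndFor
\EndFor
\State Output the coordinate-wise median of the final points of the runs
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Refine}$(c,\alpha)$}\label{alg:refine}
\begin{algorithmic}
\State Let $\eta=\gamma\,\alpha^{\max(z/2,\,z-1)}$, $N=\lceil\gamma^{-2}\alpha^{-\max(1,\,z-1)}\rceil$ and $\theta_1=0$
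\For{$t=1,\dots,N$}
\State Let $y_t=c+\psi_q(\theta_t)$
\State Sample a point $p_t$, and let $g_t=\psi_z(y_t-p_t)$ and $\theta_{t+1}=\theta_t-\eta g_t$
\EndFor
\State Output $\frac1N\sum_{t=1}^Ny_t$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:power}
For every $z>1$ and $\eps\in(0,1)$, Algorithm~\ref{alg:power} outputs a $(1+O(\eps))$-approximation with probability at least $1-\delta$. It samples $m=O(\eps^{-\max(1,z-1)}\log\delta^{-1})$ points and runs in time $O(md)$.
\end{theorem}

If $\OPT=0$, all points coincide and the algorithm returns their common location. Otherwise we normalize $\OPT=1$, which is allowed because the algorithm commutes with scaling. Let $\Delta(y)=f(y)-1$. We first relate $\Delta$ to the distance from $\mu$, and then show that \textsc{Refine} reduces $\Delta$.

\paragraph{Step 1: The excess cost is almost radial.}
Define $\varphi(D)=D^2\,\E_p(\|p-\mu\|+D)^{z-2}$ for $D>0$, and $\varphi(0)=0$. This function is continuous, strictly increasing and unbounded, and $\varphi(3D)\le3^{\max(z,2)}\varphi(D)$.

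\begin{lemma}\label{lem:growth}
Let $\alpha\in(0,1]$ and $\tau=\alpha^{\max(0,\,1-z/2)}$. For all $y\in\R^d$:
\begin{enumerate}
\item[(a)] $\Delta(y)=\Theta(\varphi(\|y-\mu\|))$;
\item[(b)] $\tau\|y-\mu\|^z\le C(\Delta(y)+\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\nabla f(\mu)=0$, we have $\Delta(y)=\E_pB_z(\mu-p,y-\mu)$. So (a) follows from Lemma~\ref{lem:bregman}.

For (b), let $D=\|y-\mu\|$. If $z\ge2$, then $\tau=1$ and $\varphi(D)\ge D^z$. If $z<2$ and $D\le\sqrt\alpha$, then $\tau D^z\le\alpha$. If $z<2$ and $D>\sqrt\alpha$, then $\E_p\|p-\mu\|\le1$ and Jensen's inequality give
\[
\varphi(D)\ge D^2(1+D)^{z-2}=D^z\Big(\frac D{1+D}\Big)^{2-z}\ge\frac{\tau D^z}2.\qedhere
\]
\end{proof}

\paragraph{Step 2: Each refinement reduces the excess cost.}

\begin{lemma}\label{lem:refine}
For every $c\in\R^d$ and $\alpha\in(0,1]$, the output $c'$ of \textup{\textsc{Refine}}$(c,\alpha)$ satisfies $\E\Delta(c')\le(\Delta(c)+\alpha)/4$.
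\end{lemma}
\begin{proof}
Consider the potential
\[
\Phi(\theta)=\tfrac1q\|\theta\|^q-\ip\theta{\mu-c}+\tfrac1z\|\mu-c\|^z,
\]
which is nonnegative by Young's inequality. Its gradient at $\theta_t$ is $y_t-\mu$, so
\begin{equation}\label{eq:potential}
\Phi(\theta_{t+1})=\Phi(\theta_t)-\eta\ip{g_t}{y_t-\mu}+\eta E_t,\qquad\text{where }\ E_t=\frac{B_q(\theta_t,-\eta g_t)}{q\eta}.
\end{equation}
Let $\gamma'=\gamma^{\min(1,q-1)}$ and let $\tau$ be as in Lemma~\ref{lem:growth}. We claim that
\begin{equation}\label{eq:error}
E_t\le C\gamma'\big(\alpha\|g_t\|^q+\tau\|\theta_t\|^q\big).
\end{equation}

\noindent\textbf{Case I: $z\ge2$.} Here $q\le2$, so Lemma~\ref{lem:bregman} gives $E_t\le C\eta^{q-1}\|g_t\|^q$. Since $(z-1)(q-1)=1$, we have $\eta^{q-1}=\gamma'\alpha$.

\smallskip
\noindent\textbf{Case II: $1<z<2$.} Here $q>2$, so Lemma~\ref{lem:bregman} gives
\[
E_t\le C\big(\eta\|g_t\|^2\|\theta_t\|^{q-2}+\eta^{q-1}\|g_t\|^q\big).
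\]
We have $\eta^{q-1}=\gamma^{q-1}\alpha^{q/2}\le\gamma\alpha$. Put $\kappa=\alpha^{(z-1)/2}$. Distinguishing whether $\|\theta_t\|\le\kappa\|g_t\|$ or not, we get
\[
\|g_t\|^2\|\theta_t\|^{q-2}\le\kappa^{q-2}\|g_t\|^q+\kappa^{-2}\|\theta_t\|^q.
\]
As $\eta\kappa^{q-2}=\gamma\alpha$ and $\eta\kappa^{-2}=\gamma\tau$, this proves \eqref{eq:error}.

\smallskip
By definition, $\|g_t\|^q=\|y_t-p_t\|^z$ and $\|\theta_t\|^q=\|y_t-c\|^z$. Given the earlier samples, the first quantity has expectation $1+\Delta(y_t)$. Lemma~\ref{lem:growth}(b), applied to $y_t$ and to $c$, bounds $\tau\|y_t-c\|^z$ by $C(\Delta(y_t)+\Delta(c)+\alpha)$. Hence
\[
\E E_t\le C\gamma'\big(\E\Delta(y_t)+\Delta(c)+\alpha\big).
\]
The conditional expectation of $g_t$ is $\nabla f(y_t)/z$, so convexity gives $\E\ip{g_t}{y_t-\mu}\ge\E\Delta(y_t)/z$. Finally, $\eta N\ge1/(\gamma\tau)$, so Lemma~\ref{lem:growth}(b) gives $\Phi(0)/(\eta N)\le C\gamma(\Delta(c)+\alpha)$.

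Let $S=\frac1N\sum_t\E\Delta(y_t)$, which is finite. Summing \eqref{eq:potential} over $t$, dividing by $\eta N$, and using $\Phi\ge0$ and $\gamma\le\gamma'$, we obtain
\[
S/z\le C\gamma'\big(S+\Delta(c)+\alpha\big).
\]
For small enough $\gamma$ this implies $S\le(\Delta(c)+\alpha)/4$. By convexity, $\E\Delta(c')\le S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $c_j$ be the center of a run after $j$ refinements. The start $c_0$ is a random input point, so $\E f(c_0)\le2^z$ by the triangle inequality and convexity. Lemma~\ref{lem:refine} and induction give $\E\Delta(c_j)\le2^{z-j}$. By Lemma~\ref{lem:growth}(a), the final point $Y$ of a run satisfies $\E\varphi(\|Y-\mu\|)\le C_1\eps$ for a constant $C_1$.

Choose $r$ with $\varphi(r)=5C_1\eps$. By Markov's inequality, $\|Y-\mu\|\le r$ with probability at least $4/5$. By Lemma~\ref{lem:cwm}, the output is within distance $3r$ of $\mu$ with probability at least $1-\delta$. Its excess cost is then $O(\varphi(3r))=O(\eps)$.

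The sample sizes within a run grow geometrically, so a run uses $O(\eps^{-\max(1,z-1)})$ samples. Each sample is processed in time $O(d)$.
\end{proof}

\section{Generalization Bounds}

Algorithm~\ref{alg:power} accesses its input only through independent samples, so it can be run on any distribution $\cD$ with a finite $z$-th moment. The proof is unchanged. The only point to check is that $S$ is finite in Lemma~\ref{lem:refine}, and this holds because $\E\|\theta_t\|^q<\infty$ by induction on $t$. Write $\mathcal R(c)=\E_{p\sim\cD}\|p-c\|^z$ and $\mathcal R^*=\min_c\mathcal R(c)$. Solving for $\eps$ in terms of the sample size gives the following bound, which needs no bounded support.

\begin{corollary}\label{cor:risk}
For every $z>1$ there is a constant $C$ with the following property. From $m\ge C\log\delta^{-1}$ independent samples of any distribution on $\R^d$ with a finite $z$-th moment, one can compute in time $O(md)$ a point $\hat c$ such that, with probability at least $1-\delta$,
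\[
\mathcal R(\hat c)-\mathcal R^*\le C\Big(\frac{\log\delta^{-1}}m\Big)^{1/\max(1,\,z-1)}\mathcal R^*.
\]
\end{corollary}

\section{Lower Bounds}\label{sec:lower}

We now show that Theorems~\ref{thm:median} and~\ref{thm:power} are optimal. The lower bounds apply to randomized algorithms that choose entries adaptively and have unlimited computation. An algorithm \emph{touches} a point if it reads at least one of its entries. Let $m_z$ and $T_z$ be the expressions inside $\Theta(\cdot)$ in the second and third columns of Table~\ref{tab}.

\begin{theorem}\label{thm:lower}
For every $z\ge1$ there are constants $\eps_0,C>0$ such that the following holds for all $d\ge1$, $\eps\le\eps_0$, $\delta\le1/10$, and all $n\ge Cm_z$ divisible by $4$. An algorithm that returns a $(1+\eps)$-approximation with probability at least $1-\delta$ on every input of $n$ points in $\R^d$ must touch $\Omega(m_z)$ points and read $\Omega(T_z)$ entries in the worst case.
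\end{theorem}

It suffices to prove the bound on entries. Indeed, for $d=1$ entries are points and $T_z=\Theta(m_z)$. A one-dimensional input can be padded with zero coordinates, and projecting the output back to the first axis does not increase its cost. So the bound on points carries over to every $d$.

\subsection{The Geometric Median and Powers Below Two}

Let $1\le z<2$. We construct two random inputs for which a good center must lie on opposite sides of the hyperplane $y_1=0$. Set $t_0=1/2$ if $z=1$, and $t_0=\sqrt\eps$ otherwise.

\begin{lemma}\label{lem:side}
Suppose that $A$ is invariant under the map $(y_1,y_2,\dots,y_d)\mapsto(y_1,-y_2,\dots,-y_d)$, and that $F(t)=f(te_1)$ satisfies
\[
F(0)\le4,\qquad F'(0)\le-7\eps/t_0,\qquad F''\le4\eps/t_0^2\ \text{ on }[0,t_0].
\]
Then every $(1+\eps)$-approximation has a positive first coordinate.
\end{lemma}
\begin{proof}
We have $\OPT\le F(t_0)\le F(0)-5\eps$ and $\OPT\le4$, so $(1+\eps)\OPT<F(0)$. If $y_1\le0$, symmetry and convexity give $f(y)\ge F(y_1)\ge F(0)$.
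\end{proof}

\begin{lemma}\label{lem:test}
Let $\cD_+$ and $\cD_-$ be distributions over inputs. Suppose that under $\cD_\pm$, with probability at least $1-\delta$, the first coordinate of every $(1+\eps)$-approximation has sign $\pm$. Suppose also that, given any earlier answers, the two laws of the next entry read have Kullback--Leibler divergence at most $\kappa$. Then an algorithm as in Theorem~\ref{thm:lower} reads $\Omega(\kappa^{-1}\log\delta^{-1})$ entries.
\end{lemma}
\begin{proof}
Suppose that it reads at most $T$ entries. By the chain rule, the two laws of its coins and answers have divergence at most $T\kappa$. By the Bretagnolle--Huber inequality \cite{BH}, the two error probabilities of any test between these laws sum to at least $\frac12e^{-T\kappa}$. The sign of the first coordinate of the output is a test with both error probabilities at most $2\delta$. Hence $T\kappa\ge\log\frac1{8\delta}=\Omega(\log\delta^{-1})$.
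\end{proof}

We use the standard bound $(a-a')^2/(a'(1-a'))$ on the divergence between Bernoulli laws with means $a$ and $a'$. Let $\zeta=b\eps/t_0$, where $b$ is a large constant depending on $z$, and let $\eps_0$ be small in terms of $b$. Then $\zeta^{-2}\log\delta^{-1}=\Theta(m_z)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $1\le z<2$]
We give two constructions.

\smallskip
\noindent\textbf{A biased coin.} This construction is standard. Under $\cD_\pm$, each point is independently $e_1$ with probability $\frac12\pm\zeta$, and $-e_1$ otherwise. Under $\cD_+$, the fraction of points at $e_1$ is at least $\frac12+\frac\zeta2$ with probability at least $1-\delta$, by Hoeffding's inequality. In that case $F(0)=1$ and $F'(0)\le-\zeta$. On $[0,\frac12]$ we have $F''=0$ if $z=1$, and $F''\le4$ otherwise. So Lemma~\ref{lem:side} applies, and $\cD_-$ is symmetric. Lemma~\ref{lem:test} with $\kappa=O(\zeta^2)$ shows that $\Omega(m_z)$ entries are needed. This settles $d=1$, and it gives the term $\eps^{-2}\log\delta^{-1}$ for $z=1$ in every dimension.

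\smallskip
\noindent\textbf{Hidden displacements.} Let $d\ge2$. Set
\[
(\beta,M)=(\sqrt\eps,\,1/\sqrt\eps)\ \text{ if }z=1,\qquad(\beta,M)=(1/4,\,1)\ \text{ if }1<z<2.
\]
Then $\zeta\le\beta\le1/4$. Group the rows into $n/4$ left pairs, located at $-e_1$, and $n/4$ right pairs, located at $e_1$. To \emph{displace} a pair, choose $j\in\{2,\dots,d\}$ uniformly, add $Me_j$ to its first point, and subtract $Me_j$ from its second point. Under $\cD_+$, each left pair is displaced with probability $\beta+\zeta$ and each right pair with probability $\beta$. All choices are independent. Under $\cD_-$ the two probabilities are swapped. Every such input has the symmetry required in Lemma~\ref{lem:side}.

Let $\beta_L$ and $\beta_R$ be the fractions of left and right pairs that are displaced. Then
\[
2F(t)=(1-\beta_L)|t+1|^z+\beta_L\big((t+1)^2+M^2\big)^{z/2}+(1-\beta_R)|t-1|^z+\beta_R\big((t-1)^2+M^2\big)^{z/2}.
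\]
By Hoeffding's inequality, both fractions are within $\zeta/4$ of their means with probability at least $1-\delta$. Under $\cD_+$ we then have $\beta_L-\beta_R\ge\zeta/2$ and $\beta_L,\beta_R\le3\beta$. Since $M\ge1$ and $z<2$,
\[
F'(0)=-\frac z2(\beta_L-\beta_R)\big(1-(1+M^2)^{z/2-1}\big)\le-\frac\zeta4\big(1-2^{z/2-1}\big)\le-\frac{7\eps}{t_0}
\]
for large $b$. If $z=1$, then $F(0)\le1+3\beta M=4$, and $F''\le3\beta/M=3\eps$ on $[0,\frac12]$. If $z>1$, then $F(0)\le2$, and $F''\le4$ on $[0,\frac12]$. So Lemma~\ref{lem:side} applies in both cases, and $\cD_-$ is again symmetric.

It remains to bound the information in one entry. The first column is fixed, and an entry of one point determines the corresponding entry of its partner. Once a displacement has been found, the whole pair is known. So consider a new column of a pair in which $l\le d-2$ of the columns $2,\dots,d$ have been read, all of them zero. If the pair is displaced with probability $a\in[\beta,\beta+\zeta]$, the new entry is nonzero with probability
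\[
\pi(a)=\frac a{d-1-la},
\]
and its value is then determined. Since $a\le1/2$, we have $\beta/(d-1)\le\pi(a)\le1/2$ and $0\le\pi'(a)\le4/(d-1)$. The divergence is therefore at most
\[
\kappa=\frac{32\,\zeta^2}{\beta(d-1)}.
\]
By Lemma~\ref{lem:test}, $\Omega(d\beta\zeta^{-2}\log\delta^{-1})$ entries are needed. This is $\Omega(d\eps^{-3/2}\log\delta^{-1})$ for $z=1$, and $\Omega(d\eps^{-1}\log\delta^{-1})$ for $1<z<2$.
\end{proof}

\subsection{The Mean and Higher Powers}

For $z\ge2$ we take the one-dimensional instance with a few outlying points from \cite{CSS,BRSS}, and hide it in a random column.

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $z\ge2$]
Let $\beta=2(2\eps)^{z-1}$. We may assume $1/n\le\beta\le1/8$, so that $\beta'=\lceil\beta n\rceil/n$ lies in $[\beta,2\beta]$. The first input has all points at $0$, and its only valid output is $0$. For the second input, choose a column $j$ and a set of $\beta'n$ rows uniformly at random. Place these points at $e_j$ and all others at $0$. On the second input $f(0)=\beta'$, while
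\[
f(2\eps e_j)\le\beta'(1-2\eps)+(2\eps)^z\le(1-\eps)\beta'.
\]
So $0$ is not a valid output there.

Suppose that the algorithm reads at most $T$ entries. If $T>nd/4$ we are done, so assume $2T/d\le n/2$. With probability at least $1-\delta$ over its coins, the algorithm outputs $0$ on the first input. Fix such coins. On the first input, it reads at most $2T/d$ entries from each of at least half of the columns. If $j$ is such a column, the random rows avoid these entries with probability at least $(1-2\beta')^{2T/d}\ge e^{-16\beta T/d}$. In that case the algorithm sees the same answers on the second input and wrongly outputs $0$. Hence
\[
\delta\ge\frac{1-\delta}2\,e^{-16\beta T/d},
\]
which gives $T=\Omega(d\beta^{-1}\log\delta^{-1})=\Omega(d\eps^{1-z}\log\delta^{-1})$.
\end{proof}

\end{document}
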